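\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\G}{\mathbf{G}\,}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\X}{\mathbf{X}\,}
\newcommand{\U}{\mathbin{\mathbf{U}}}
\newcommand{\W}{\mathbin{\mathbf{W}}}
\newcommand{\HL}{\mathrm{HyperLTL}[\Gamma]}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\sig}{\mathit{sig}}
\newcommand{\Sig}{\mathit{Sig}}
\newcommand{\PP}{\mathcal{P}}

\title{Classifying Hyperliveness:\\ A Trichotomy for Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Classifying Hyperliveness}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Hyperliveness properties such as generalized noninterference need quantifier alternation in HyperLTL, and every alternation can make model checking exponentially harder. We determine which kinds of specification incur this cost. Fix any finite set of formulas that may be used to compare traces, and allow arbitrary LTL conditions on single traces. Then exactly one of three cases holds, and it is decidable which. If the comparisons extract finitely many bits from a trace, model checking is NL-complete in the system at every alternation depth. If they extract a bounded number of time stamps, $k$ quantifier blocks are complete for level $k-1$ of the polynomial hierarchy, and the whole fragment is in EXPSPACE. In every other case, $k$ blocks are $(k-2)$-EXPSPACE-complete, as for full HyperLTL. The first case is exactly the one in which prophecy variables can be chosen independently of the system, and exactly the one in which reactive synthesis is decidable.
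\end{abstract}

\section{Introduction}

A hyperproperty~\cite{CS10} constrains how the executions of a system relate to each other. HyperLTL~\cite{CFKMRS14} specifies hyperproperties by quantifying over traces. With only one kind of quantifier, model checking is as cheap as for LTL~\cite{FRS15}. Hyperliveness properties, which demand that certain executions exist, usually need both kinds. The standard example is \emph{generalized noninterference}~\cite{McC88}: the secrets $h$ of any execution are compatible with the observations $o$ of any other,
\begin{equation}\label{eq:gni}
\forall\pi.\forall\pi'.\exists\pi''.\ \G(h_\pi\leftrightarrow h_{\pi''})\ \wedge\ \G(o_{\pi'}\leftrightarrow o_{\pi''}).
\end{equation}
The general algorithm complements an automaton at each alternation. With $k\ge2$ quantifier blocks, the problem is $(k-2)$-EXPSPACE-complete in the size of the system~\cite{Rabe16}.

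Coenen, Finkbeiner, S\'anchez, and Tentrup~\cite{CFST19} avoid complementation by letting a strategy choose the existential traces, helped by prophecy variables. They use the same idea for synthesis. Their method pays off when small strategies and prophecies exist. This raises a basic question: for which specifications is alternation expensive in itself?

The quantifier prefix does not tell. Suppose the secret is the initial value of $h$, and the attacker only sees \emph{when} the first response $r$ arrives:
\begin{equation}\label{eq:timing}
\forall\pi.\forall\pi'.\exists\pi''.\ (h_\pi\leftrightarrow h_{\pi''})\ \wedge\ \big((\neg r_{\pi'}\wedge\neg r_{\pi''})\W(r_{\pi'}\wedge r_{\pi''})\big).
\end{equation}
This formula has the same prefix as~\eqref{eq:gni}. We will see that it can be checked in coNP, and that no number of alternations takes formulas of its kind out of the polynomial hierarchy. What differs is how the traces are compared.

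In this paper, we classify all ways of comparing traces. We fix a finite set $\Gamma$ of quantifier-free formulas, called \emph{comparisons}. The fragment $\HL$ allows Boolean combinations of these comparisons, applied to any traces and propositions, and of arbitrary LTL formulas about single traces. Every HyperLTL formula lies in such a fragment. We call $\Gamma$ \emph{finitary} if it observes finitely many bits of a trace, \emph{sparse} if it observes more but only a bounded number of time stamps, and \emph{dense} otherwise. Table~\ref{tab} summarizes the results.

\begin{table}[t]
\caption{The three classes. The second column gives the completeness results for model checking fixed sentences with $k\ge2$ quantifier blocks, the first universal.}\label{tab}
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lllll}
\hline
$\Gamma$ & fixed sentence & sentence in & fixed set of & synthesis\\
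 & & the input & prophecies & \\
\hline
finitary & NL & PSPACE & suffices & decidable\\
sparse & $\Pi^p_{k-1}$ & in EXPSPACE & does not suffice & undecidable\\
dense & $(k-2)$-EXPSPACE & nonelementary & does not suffice & undecidable\\
\hline
\end{tabular}
\end{table}

The sparse class is a fragment that relates unboundedly many executions by their timing, allows unbounded alternation, and still has elementary complexity. It cannot be enlarged: any comparison outside it brings back the full cost of HyperLTL, level by level. This holds even for comparisons that look far weaker than equality, such as $\F(a_\pi\wedge a_{\pi'})$, or one that inspects a single bit of a trace, or one that ignores all finite prefixes.

The main step is a structure theorem for arbitrary $\omega$-regular relations (Theorem~\ref{thm:probes}). Every dense comparison lets one trace verify claims about data stored on another. It can verify either a single bit at an arbitrary position, or an entire sequence up to finitely many errors. We then show that each of these two abilities suffices for the lower bounds.

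\paragraph{\bf Related Work.}
The complexity of HyperLTL has been classified by the quantifier prefix~\cite{CFKMRS14,FRS15,Rabe16} and by the shape of the system~\cite{BF18}; see~\cite{Fin25} for a survey. Our upper bound in the dense case is the known one. The known lower bounds concern the full logic, whereas ours hold for every dense comparison. The game of~\cite{CFST19} was made complete by Beutner and Finkbeiner~\cite{BF22}, with prophecies constructed from the system, and extended to more alternations by Winter and Zimmermann~\cite{WZ25}. We show when the dependence on the system can be avoided. Synthesis is known to be undecidable for two universal quantifiers~\cite{FHLST18}. We show that every comparison that is not finitary causes this.

Classifying a problem by the relations it may use goes back to Schaefer~\cite{Sch78}. The closest result in spirit is due to Hunt, Rosenkrantz, and Szymanski~\cite{HRS76}: containment of a fixed regular language in a given one is polynomial, coNP-complete, or PSPACE-complete as the fixed language is finite, infinite and bounded, or unbounded. We need such a statement for relations on infinite words and for all alternation depths.

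We use a theorem of Kaiser, Rubin, and B\'ar\'any~\cite{KRB08} on $\omega$-regular equivalences, and our treatment of uncountable index begins like their proof. The sparse upper bound exploits the known link between automatic structures of polynomial growth and $(\mathbb N,<)$ with congruences~\cite{Bar07,Blu25}. The lower bounds combine our structure theorem with two classical devices, counting modulo primes~\cite{SM73} and Stockmeyer's yardsticks~\cite{Sto74}.

\section{Preliminaries}

\paragraph{HyperLTL.}
A trace is an infinite sequence of sets of atomic propositions. A HyperLTL sentence has the form $Q_1\pi_1\ldots Q_m\pi_m.\,\psi$. The $Q_i$ are quantifiers over traces, and the \emph{body} $\psi$ is an LTL formula over atoms $a_\pi$, evaluated synchronously on the chosen traces. A \emph{block} is a maximal sequence of quantifiers of the same kind. A formula is \emph{local} if it mentions only one trace variable.

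\paragraph{Model Checking.}
A \emph{system} is a finite Kripke structure with a nonempty set of initial states in which every state has a successor. The quantifiers range over its traces, and $n$ denotes its number of states. We read $0$-EXPSPACE as PSPACE.

\begin{theorem}[General upper bound~\cite{FRS15,Rabe16}]\label{thm:known}
Model checking a fixed sentence with $k\ge2$ blocks is in $(k-2)$-EXPSPACE.
\end{theorem}

In lower bounds, we let each quantifier range over its own B\"uchi automaton and write $Q\pi\in A$. This is only an abbreviation. The disjoint union of the automata can be turned into a system in which fresh propositions mark the component and the accepting states. Being an accepting run of $A$ is then a fixed local formula, which guards the quantifier in the usual way.

\paragraph{Automata and Semigroups.}
We use the following standard facts~\cite{PP04}. The $\omega$-regular relations are effectively closed under first-order definitions, and each nonempty one contains an ultimately periodic tuple. For each $\omega$-regular language there is a morphism $h$ from the nonempty finite words onto a finite semigroup $M$ such that membership of $u_0u_1\cdots$ depends only on the sequence $h(u_0),h(u_1),\ldots$ We write $[m_0,m_1,\ldots]$ for this truth value. It does not change when consecutive terms are multiplied together. By Ramsey's theorem, every infinite word has a factorization with values $s,e,e,\ldots$, where $e$ is idempotent. The cuts can be taken from any infinite set of positions, and shared by several words.

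We write $m\le m'$ if $m\in M^1m'M^1$, where $M^1$ is $M$ with an identity adjoined, and $m<m'$ if moreover $m'\not\le m$. If $e\ne g$ are idempotents with $eg=ge=g$, then $g<e$. If $e$ is an idempotent in the minimal ideal of a finite semigroup $T$, then $eTe$ is a group.

\begin{theorem}[Regular equivalences~\cite{KRB08}]\label{thm:krb}
It is decidable whether an $\omega$-regular equivalence has finitely, countably, or uncountably many classes. If it has at most countably many, then some finite union of sets $Uv^\omega$, with $U$ regular, contains exactly one word of each class.
\end{theorem}

\begin{theorem}[Growth of regular languages~\cite{SYZS92}]\label{thm:growth}
A regular language is either a finite union of sets $u_0v_1^*u_1\cdots v_m^*u_m$, or it contains a set $u\{v_0,v_1\}^*u'$ with $v_0\ne v_1$ of equal length. It is decidable which case holds.
\end{theorem}

\section{Comparing Traces}

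\subsection{Three Classes of Comparisons}

A \emph{comparison} is a quantifier-free formula $\gamma(\pi_1,\ldots,\pi_s)$. Our proofs only use that it defines an $\omega$-regular relation. Let $\Sigma$ be its alphabet. A \emph{track} of a trace is the word over $\Sigma$ obtained by reading some of its propositions under a renaming, so one trace can carry many tracks. An \emph{instance} of $\gamma$ fills each argument with a track of some trace variable. Several arguments may use the same variable. For a finite set $\Gamma$ of comparisons, $\HL$ consists of the sentences whose body is a Boolean combination of instances of $\Gamma$ and local formulas.

For an argument $j$ of $\gamma$, let $x\approx_{\gamma,j}x'$ if replacing $x$ by $x'$ in argument $j$ never changes the truth value of $\gamma$, whatever words fill the other arguments. This is an $\omega$-regular equivalence on $\Sigma^\omega$.

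A word $x$ is \emph{$(\ell,r)$-flat} if $x(t)\neq x(t+\ell)$ for at most $r$ positions $t$. Such a word is described by at most $r$ time stamps and finitely many bits. It is also $(i\ell,ir)$-flat for every $i\ge1$. An equivalence is \emph{flat} if, for some $\ell$ and $r$, each class contains an $(\ell,r)$-flat word. By Theorem~\ref{thm:krb}, an $\omega$-regular equivalence of finite index is flat and has $\omega$-regular classes.

\begin{definition}
$\Gamma$ is \emph{finitary} if all equivalences $\approx_{\gamma,j}$ with $\gamma\in\Gamma$ have finite index. It is \emph{sparse} if they are all flat but $\Gamma$ is not finitary. Otherwise it is \emph{dense}.
\end{definition}

The comparison $\X a_\pi\leftrightarrow a_{\pi'}$ is finitary. The comparisons in~\eqref{eq:timing} form a sparse set. So does $\neg b_{\pi'}\U a_\pi$, which orders two first occurrences. Dense comparisons include
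\[
\G(a_\pi\leftrightarrow a_{\pi'}),\qquad \F(a_\pi\wedge a_{\pi'}),\qquad \neg b_{\pi'}\U(a_\pi\wedge b_{\pi'}),\qquad \G\F(a_\pi\wedge a_{\pi'}).
\]

\begin{theorem}[Trichotomy]\label{thm:main}
Let $\Gamma$ be a finite set of comparisons and $k\ge2$. Let $\mathcal C$ be NL if $\Gamma$ is finitary, $\Pi^p_{k-1}$ if it is sparse, and $(k-2)$-EXPSPACE if it is dense. Among the sentences of $\HL$ with $k$ blocks, the first universal, each has a model checking problem in $\mathcal C$, and some has a $\mathcal C$-complete one. It is decidable which case holds.
\end{theorem}

Since $\HL$ is closed under negation, a first existential block gives the complementary classes. The hard sentences have one variable per block. The proof occupies the rest of this section and Sections~\ref{sec:upper} and~\ref{sec:lower}.

\subsection{Probes}

A \emph{probe} lets one trace verify a claim about data stored on another. It divides time, after a fixed nonempty prefix, into \emph{slots} of a fixed length. Data and claims are written as \emph{rows}, with one letter per slot. A number $i$ is a row with a mark in slot $i$, and finite words are padded with blanks. A probe consists of
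\begin{itemize}
\item an $\omega$-regular function $\enc$ from data to tuples of tracks, whose values all agree on the fixed prefix,
\item an $\omega$-regular relation that assigns \emph{witnesses}, again tuples of tracks, to each claim, and
\item a Boolean combination $\theta$ of instances of $\Gamma$ and local formulas.
\end{itemize}
A claim is \emph{confirmed} for the datum $w$ if $\theta(\enc(w),\bar y)$ holds for some witness $\bar y$ of the claim. We need three kinds of probes.
\begin{itemize}
\item In a \emph{stamp probe}, data and claims are numbers. A claim is confirmed iff it equals the datum.
\item In a \emph{bit probe}, the data are words $w\in\{0,1\}^+$. A claim $(i,\beta)$ is confirmed iff $i<|w|$ and $w_i=\beta$.
\item In a \emph{tail probe}, data and claims are words in $\{0,1\}^\omega$. A claim is confirmed iff it agrees with the datum almost everywhere. Each claim has one witness, and encodings and witnesses are obtained slot by slot.
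\end{itemize}
A bit probe yields a stamp probe: store $0^i1$ and claim $(i,1)$.

\begin{theorem}[Existence of probes]\label{thm:probes}
If some $\approx_{\gamma,j}$ has countably infinite index, then $\Gamma$ has a stamp probe. If some $\approx_{\gamma,j}$ is not flat, then $\Gamma$ has a bit probe or a tail probe.
\end{theorem}

The theorem follows from Lemmas~\ref{lem:stamp}, \ref{lem:countable}, and~\ref{lem:uncountable}. Fix $\gamma$ and $j$, and write $\approx$ for $\approx_{\gamma,j}$. View $\gamma$ as a relation $R\subseteq\Sigma^\omega\times\Delta^\omega$, where $\Delta$ collects the other arguments. Let $h\colon(\Sigma\times\Delta)^+\to M$ be a morphism for $R$, and put $K=2^{|M|}$ and $L=(4K+1)^K$. The map
\[
H(u)=\{h(u,v)\mid v\in\Delta^{|u|}\}
\]
is a morphism from $\Sigma^+$ to the semigroup of subsets of $M$.

\subsubsection{Windows.}
For $b\in\Sigma^\ell$ and $P\subseteq M$, define the \emph{signature}
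\[
\sig(b,P)=\{v\in\Delta^\ell\mid h(b,v)\in P\}.
\]
Let $\Sig(b)$ be the set of all signatures of $b$. It has at most $K$ elements, however long $b$ is.

Consider a word $ubx$ with $u$ nonempty, and a pair $(u',y)\in\Delta^{|u|}\times\Delta^\omega$. Factorize $x=x_1x_2\cdots$ arbitrarily and $y=y_1y_2\cdots$ at the same positions. Let $P$ be the set of those $m\in M$ for which $[h(u,u'),m,h(x_1,y_1),h(x_2,y_2),\ldots]$ is true. Then $P$ does not depend on $b$, and
\[
(ubx,\,u'vy)\in R\iff v\in\sig(b,P).
\]
Let $\PP(u,x)$ consist of the sets $P$ obtained from all pairs $(u',y)$. Two facts are immediate.
\begin{description}
\item[(P1)] $\PP(u,x)$ depends only on $H(u)$ and the sequence $H(x_1),H(x_2),\ldots$
\item[(P2)] For $|b|=|b'|$, we have $ubx\approx ub'x$ iff $\sig(b,P)=\sig(b',P)$ for all $P\in\PP(u,x)$.
\end{description}

A \emph{window at time $t$} is a tuple $\bar y=(u'vy)_{v\in\Delta^\ell}$ with $|u'|=t$. Its components agree outside an interval of length $\ell$ and enumerate all possibilities inside it. For $\sigma\subseteq\Delta^\ell$, let $\theta_\sigma$ state that component $v$ is $R$-related to the data track iff $v\in\sigma$. This is a conjunction of instances of $\gamma$ and their negations. For the data track $ubx$ and windows at time $|u|$, we obtain:
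\begin{description}
\item[(W1)] If $\theta_\sigma$ holds for some window, then $\sigma\in\Sig(b)$.
\item[(W2)] If $\sigma=\sig(b,P)$ with $P\in\PP(u,x)$, then $\theta_\sigma$ holds for some window.
\end{description}
Note that (W1) assumes nothing about the tracks outside the interval. A counting argument now gives signatures that cannot be imitated.

\begin{lemma}[Signatures]\label{lem:sig}
Let $B\subseteq\Sigma^\ell$ have more than $L$ elements, and let the words $ubx$ for $b\in B$ be pairwise inequivalent. Let $c,d\in\Sigma^\ell$. Then there are $b_0,b_1\in B$ and $P\in\PP(u,x)$ such that, for $\beta\in\{0,1\}$,
\[
\sigma_\beta:=\sig(b_\beta,P)\ \notin\ \Sig(b_{1-\beta})\cup\Sig(c)\cup\Sig(d).
\]
\end{lemma}
\begin{proof}
By (P2), the tuples $(\sig(b,P))_{P\in\PP(u,x)}$ are pairwise distinct. They have at most $K$ coordinates, so some $P$ yields at least $4K+2$ distinct signatures. Keep one word for each, and drop those whose signature is in $\Sig(c)\cup\Sig(d)$. This leaves $L'\ge2K+2$ words. For each remaining $b'$, at most $K$ remaining words $b$ have $\sig(b,P)\in\Sig(b')$. This excludes at most $KL'$ of the $L'(L'-1)/2>KL'$ pairs.\qed
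\end{proof}

\begin{lemma}\label{lem:stamp}
If $\approx$ has countably infinite index, there is a stamp probe.
\end{lemma}
\begin{proof}
Some set $Uv^\omega$ from Theorem~\ref{thm:krb} is infinite. Delete all trailing copies of $v$ from the words of $U$. Then $U$ is still regular and $Uv^\omega$ is unchanged. Distinct words of $U$ whose lengths are congruent modulo $|v|$ now give distinct infinite words.

By pumping, $U$ contains a set $ua^*u'$ with $a$ nonempty. Replace $a$ by a power such that $H(a)$ is idempotent, $|v|$ divides $|a|$, and $|a|\ge|u'|$. Then $u'v^\omega=cd^\omega$ with $|c|=|d|=|a|$, and the words $ua^icd^\omega$ are pairwise inequivalent.

Put $p=ua$, $A=a^{L+1}$, $D=d^{L+1}$, and $B=\{a^icd^{L-i}\mid0\le i\le L\}$. Apply Lemma~\ref{lem:sig} to the words $pbD^\omega$, with $A$ and $D$ as the two extra words. Define $\enc(i)=pA^ib_0D^\omega$. The witnesses of the claim $i$ are the windows at slot $i$, and $\theta=\theta_{\sigma_0}$. Since $H(pA^i)=H(p)$, a true claim is confirmed by (P1) and (W2). A false claim points to a slot that contains $A$ or $D$, so it is rejected by (W1).\qed
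\end{proof}

\begin{lemma}\label{lem:bit}
Let $B\subseteq\Sigma^\ell$ have more than $L$ elements, all with the same value $H(b)=E$. Let $p\in\Sigma^+$ and $c,d\in\Sigma^\ell$ satisfy $H(p)E=H(p)$ and $EH(c)=H(c)$. If the words $pbcd^\omega$ for $b\in B$ are pairwise inequivalent, there is a bit probe.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:sig} and define $\enc(w)=p\,b_{w_0}\cdots b_{w_{|w|-1}}\,cd^\omega$. A witness of $(i,\beta)$ is a window at slot $i$ together with a constant proposition holding $\beta$. The formula $\theta$ reads $\beta$ and checks $\theta_{\sigma_\beta}$. By (P1), the parts of $\enc(w)$ before and after any slot $i<|w|$ yield the family $\PP(p,cd^\omega)$. So true claims are confirmed by (W2). A false claim points to $b_{1-\beta}$, $c$, or $d$, and is rejected by (W1).\qed
\end{proof}

\begin{lemma}\label{lem:countable}
If $\approx$ has countable index and is not flat, there is a bit probe.
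\end{lemma}
\begin{proof}
Take representatives as in Theorem~\ref{thm:krb}. If all sets $U$ were of the first kind in Theorem~\ref{thm:growth}, all representatives would be $(\ell,r)$-flat for common $\ell$ and $r$. So they include a set $u\{v_0,v_1\}^*u'v^\omega$ with $v_0\ne v_1$ of equal length.

Choose $z\in\{v_0,v_1\}^+$ such that $E=H(z)$ is an idempotent in the minimal ideal of the semigroup generated by $H(v_0)$ and $H(v_1)$. If $i$ is a multiple of $K!$, then $H((ztz)^i)=E$ for all $t\in\{v_0,v_1\}^+$. Let $B$ consist of the words $(ztz)^i$ with $t\in\{v_0,v_1\}^m$, where $2^m>L$. Choose $i$ such that their common length $\ell$ is also a multiple of $|v|$ and at least $|zu'|$.

Put $p=uz$, and write $zu'v^\omega=cd^\omega$ with $|c|=|d|=\ell$. Since $p$ ends with $z$ and $c$ starts with $z$, both absorb $E$. The words $pbcd^\omega$ are distinct representatives, so Lemma~\ref{lem:bit} applies.\qed
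\end{proof}

\subsubsection{Uncountable Index.}
A comparison such as $\G\F(a_\pi\wedge a_{\pi'})$ ignores finite changes, so windows reveal nothing. The last lemma handles this case.

\begin{lemma}\label{lem:uncountable}
If $\approx$ has uncountable index, there is a bit probe or a tail probe.
\end{lemma}
\begin{proof}
A word has only countably many finite variants, that is, words that differ from it in finitely many positions. So for every $C$ there are $x_1,\ldots,x_C$ such that, for $i<i'$, the word $x_{i'}$ is equivalent to no finite variant of $x_i$. This is an $\omega$-regular condition. We may therefore take $x_i=p_ia_i^\omega$, where the $p_i$ have a common length and so do the $a_i$. By unrolling, we may assume that $H(a_i)$ is idempotent and $H(p_i)H(a_i)=H(p_i)$.

For large $C$, more than $L$ indices share the same pair $(H(p_i),H(a_i))$. Keep only these, let $E$ be the common value of $H(a_i)$, and let $pa^\omega$ be one of the kept words. For $i<i'$ we have $p_{i'}a_{i'}^\omega\not\approx p_{i'}a_i^\omega$. Since $H(p_{i'})=H(p)$, this gives $pa_{i'}^\omega\not\approx pa_i^\omega$.

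If the words $pa_ia^\omega$ are pairwise inequivalent, Lemma~\ref{lem:bit} applies with $c=d=a$. Otherwise two of the $a_i$, which we call $b_0$ and $b_1$, satisfy $pb_0a^\omega\approx pb_1a^\omega$. Let $\mathcal X=p\{b_0,b_1\}^\omega$. By (P1) and (P2),
\begin{equation}\label{eq:finite}
\text{changing finitely many factors $b_\beta$ of a word in $\mathcal X$ preserves its class.}
\end{equation}
On the other hand, $pb_0^\omega\not\approx pb_1^\omega$. We construct a tail probe. Call the truth value of $R(x,y)$ the \emph{answer} for $(x,y)$.

A \emph{split} consists of $q\in p\{b_0,b_1\}^*$, words $z_0,z_1\in\{b_0,b_1\}^+$ of equal length, $y_0\in\Delta^{|q|}$, and $v\in\Delta^{|z_0|}$, such that
\begin{itemize}
\item $e=h(z_0,v)$ and $g=h(z_1,v)$ are idempotents with $eg=ge=g$, and
\item $(qz_0^\omega,y_0v^\omega)$ and $(qz_1^\omega,y_0v^\omega)$ have different answers.
\end{itemize}
We call $e$ the \emph{top} of the split. Since $g\ne e$, we have $g<e$.

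\smallskip\noindent\emph{Claim.} Let $x,x'\in\mathcal X$ have different answers with $y$. Take a common Ramsey factorization of $(x,y)$ and $(x',y)$, with cuts between the factors $b_\beta$, and with idempotents $e_1$ and $e_2$. Then some split has top $e_1$ or $e_2$.

\smallskip
To see this, let $q$ and $y_0$ be the first factors of $x$ and $y$, and let $z,z',v$ be the second factors of $x,x',y$. Consider answers with $y_0v^\omega$. By~\eqref{eq:finite}, those of $qz^\omega$ and $qz'^\omega$ differ. Those of $q(zz')^\omega$ and $q(z'z)^\omega$ agree: change the first $z'$ in the latter to $z$, and use $e_1e_1=e_1$. By symmetry, assume that this common answer differs from that of $qz^\omega$. Choose $i$ such that $(e_1e_2e_1)^i$ is idempotent. Then $z^{3i}$, $(zz'z)^i$, and $v^{3i}$ form a split with top $e_1$. This proves the claim.

\smallskip
By the claim, splits exist. Fix one such that no split has a top strictly below its top $e$. Put $s=h(q,y_0)$ and $\alpha=[s,e,e,\ldots]$, so that $[s,g,g,\ldots]=\neg\alpha$. Let $v_0=v$. Since $H(z_1)=E=H(z_0)$, there is $v_1$ with $h(z_1,v_1)=e$. For $w,c\in\{0,1\}^\omega$, define
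\[
\enc_0(w)=q\,z_{w_0}z_{w_1}\cdots,\qquad \wit_0(c)=y_0\,v_{c_0}v_{c_1}\cdots.
\]
If $w=c$, every slot of $(\enc_0(w),\wit_0(c))$ has value $e$, and the answer is $\alpha$. By~\eqref{eq:finite}, the answer is also $\alpha$ if $w$ and $c$ agree almost everywhere.

Now suppose that $w_i=1$ and $c_i=0$ for infinitely many $i$. Let $w'$ be the bitwise disjunction of $w$ and $c$. The slots of $(\enc_0(w'),\wit_0(c))$ have values $e$ and $g$ only, with infinitely many $g$. So its answer is $\neg\alpha$. Both this pair and $(\enc_0(w),\wit_0(c))$ have infinitely many slots of value $g$. Hence both idempotents of a common Ramsey factorization are $\le g<e$. If the two answers differed, the claim would give a split with top strictly below $e$. So the answer for $(\enc_0(w),\wit_0(c))$ is $\neg\alpha$ as well.

To detect mismatches in the other direction, we also store the bitwise complements $\overline w$ and $\overline c$. Let $\enc(w)=(\enc_0(w),\enc_0(\overline w))$, let the witness of $c$ be $(\wit_0(c),\wit_0(\overline c))$, and let $\theta$ require the answer $\alpha$ in both components.\qed
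\end{proof}

\section{Model Checking}

\subsection{Upper Bounds}\label{sec:upper}

\begin{theorem}[Finitary comparisons]\label{thm:finitary}
For finitary $\Gamma$, model checking $\HL$ is in NL for a fixed sentence, and in PSPACE if the sentence is part of the input.
\end{theorem}
\begin{proof}
The \emph{type} of a trace records the class of each track that the sentence uses, and the truth value of each local formula. The body depends only on the types, because the arguments of an instance can be replaced one at a time. The system has a trace of a given type iff a product of B\"uchi automata is nonempty. For a fixed sentence, we obtain a fixed Boolean combination of NL queries. In general, types have polynomial size and each query is in PSPACE, so we can evaluate the quantifiers recursively over types.\qed
\end{proof}

Both bounds are attained by LTL model checking, with dummy quantifiers added.

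\begin{theorem}[Sparse comparisons]\label{thm:sparse}
Let $\Gamma$ be sparse. Model checking a fixed sentence of $\HL$ with $k\ge2$ blocks, the first universal, is in $\Pi^p_{k-1}$, and in deterministic time $2^{O(\sqrt{n\log n})}$. If the sentence is part of the input, the problem is in EXPSPACE.
\end{theorem}
\begin{proof}
Let the sentence $\Phi$ have $m$ quantifiers, and let $\ell,r$ witness flatness for all of $\Gamma$. A \emph{summary} of a trace is a word with the following components. For each track that $\Phi$ uses in an argument $j$ of some $\gamma$, it has an $(\ell,r)$-flat word that is $\approx_{\gamma,j}$-equivalent to that track. For each local formula, it has a constant component with the truth value. Every trace has a summary, and the body can be evaluated on summaries.

The summaries of the traces of the system are accepted by a B\"uchi automaton $\mathcal A$ with $N\le n\cdot2^{O(|\Phi|)}$ states. Let $N$ also bound the sizes of automata for the comparisons. From now on we read $\ell$ letters as one. Then a summary changes its letter at most $r'=r|\Phi|$ times.

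The powers of a Boolean $N\times N$ matrix are periodic from exponent $N^2$ on. The period is the least common multiple of the periods of the strongly connected components, which sum to at most $N$~\cite{Sch70}. So the transition matrices of all our automata have a common period $\lambda$ with $\log\lambda=O(N)$. For fixed $\Phi$ there are constantly many letters, and Landau's bound~\cite{Lan03} gives $\log\lambda=O(\sqrt{n\log n})$.

Call two tuples of words \emph{$T$-similar} if, over the product alphabet, they can be written as
\[
c_0^{n_0}\cdots c_{s-1}^{n_{s-1}}c_s^\omega\quad\text{and}\quad c_0^{n'_0}\cdots c_{s-1}^{n'_{s-1}}c_s^\omega,
\]
where for each $i$ either $n_i=n_i'$, or $n_i,n_i'\ge T$ and $n_i\equiv n_i'\pmod\lambda$. Tuples that are $N^2$-similar agree on the body and on membership of their components in $\mathcal A$.

Let $\bar x$ and $\bar x'$ be $T'$-similar, where $T'=(r'+1)(T+\lambda)$, and let $x$ have at most $r'$ changes. We construct $x'$ such that $\bar xx$ and $\bar x'x'$ are $T$-similar. The changes of $x$ cut each factor $c_i^{n_i}$ into at most $r'+1$ pieces.
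\begin{itemize}
\item If $n_i=n_i'$, we copy the pieces.
\item Otherwise, some piece has length at least $T$. We shorten every such piece to the congruent length in $[T,T+\lambda)$. The total is now below $T'\le n_i'$ and congruent to $n_i'$. We add the missing multiple of $\lambda$ to one of these pieces.
\item In the final factor $c_s^\omega$, we shorten the finite pieces in the same way.
\end{itemize}

Put $T_0=N^2$ and $T_{i+1}=(r'+1)(T_i+\lambda)$. By induction, $T_i$-similar tuples agree on the subformula of $\Phi$ with $i$ remaining quantifiers. Applying the construction with $\bar x'=\bar x$ now shows that the $i$-th quantifier can be restricted to summaries with no change after position $i\,r'(T_m+\lambda)$. We describe such a summary by its letters and the binary positions of its changes. Membership in $\mathcal A$ can then be tested by repeated squaring of matrices.

If $\Phi$ is part of the input, the descriptions and matrices have exponential size, so recursive evaluation needs exponential space. If $\Phi$ is fixed, the descriptions have $O(\sqrt{n\log n})$ bits, which gives the time bound. For the bound $\Pi^p_{k-1}$, we guess the descriptions for the first $k-1$ blocks. For the last block, we form the product of copies of $\mathcal A$ with an automaton for the body, or for its negation if the block is universal, and project the last block away. This automaton has polynomial size. Repeated squaring decides in polynomial time whether it accepts the guessed tuple.\qed
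\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

In both reductions, the first $k-1$ traces store data. The last trace is existential and carries witnesses for a constant number of claims. Its automaton checks a condition on the claims, and the body is the conjunction of the corresponding copies of $\theta$. An automaton that reads rows slot by slot can be run on the actual tracks with constant overhead.

\begin{theorem}[Hardness from stamps]\label{thm:stamphard}
If $\Gamma$ has a stamp probe, then for each $k\ge2$ some sentence of $\HL$ with $k$ blocks, the first universal, is $\Pi^p_{k-1}$-hard.
\end{theorem}
\begin{proof}
Consider quantified Boolean formulas $Q_1X_1\ldots\forall X_{k-1}.\,\chi$ with $k-1$ alternating blocks and $\chi$ in 3-DNF. Their truth is complete for $\Pi^p_{k-1}$ or $\Sigma^p_{k-1}$, according to $Q_1$~\cite{Wra76}. Assign the first primes to the variables. A number $i_j$ makes a variable of $X_j$ true iff its prime divides $i_j$. By the Chinese remainder theorem, all assignments arise.

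Let $A$ accept all words $\enc(i)$. Let $B$ guess a term of $\chi$ and claims $i_1,\ldots,i_{k-1}$ with their witnesses. It checks that the claims satisfy the term by counting slots modulo the product of three primes, so it has polynomial size. The sentence
\[
Q_1\pi_1\in A\ \ldots\ \forall\pi_{k-1}\in A\ \ \exists\pi_k\in B.\ \textstyle\bigwedge_{j<k}\theta(\pi_j,\bar y_j),
\]
where $\bar y_j$ is the $j$-th witness on $\pi_k$, holds iff the Boolean formula is true. If $Q_1=\exists$, we negate the sentence.\qed
\end{proof}

A bit probe can only inspect single positions. We therefore need a hard problem whose innermost quantifiers range over positions. For a word $z$ of length $n\ge1$ and for $m\ge1$, let $\mathfrak W_{z,m}$ be the following structure on $\{0,\ldots,m-1\}$. It has the order, the successor relation, the first position, the relation $q=p+n$, and for each letter $a$ the set of $p<n$ with $z_p=a$.

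\begin{lemma}[Yardsticks]\label{lem:yard}
For each $k\ge2$ there is a prenex monadic second-order sentence $\xi$ with $k$ blocks, the first existential and the last first-order, for which the following problem is $(k-2)$-EXPSPACE-hard: given $z$, does $\mathfrak W_{z,m}\models\xi$ hold for some $m$?
\end{lemma}
\begin{proof}
Let $t_0=n$ and $t_{j+1}=t_j2^{t_j}$. We define formulas $\delta_j(p,q)$ that express $q=p+t_j$. The formula $\delta_0$ is atomic. The formula $\delta_{j+1}(p,q)$ states that there are a position $r\le q$ with $\delta_j(p,r)$ and sets $B,X,C$ such that:
\begin{enumerate}
\item $B\cap[p,r)=\{p\}$, $q\in B$, and $X\cap[p,r)=\emptyset$.
\item For $p\le u<q$: if $u\in B$, then $u\in C$. If $u+1\notin B$, then $u+1\in C$ iff $u\in C\cap X$. If $u+1\in B$, then $u\in C\cap X$ iff $u+1=q$.
\item For $p\le u$ and $u'\le q$ with $\delta_j(u,u')$: we have $u'\in B$ iff $u\in B$. If $u'<q$, then $u'\in X$ iff $u$ lies in exactly one of $X$ and $C$.
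\end{enumerate}
The set $B$ divides $[p,q)$ into cells of length $t_j$. In these cells, $X$ counts in binary from zero with carries $C$, and it overflows exactly in the last cell. So there are $2^{t_j}$ cells, and $\delta_{j+1}$ is correct. The three conditions are universal first-order conditions that use $\delta_j$ only as a premise. By induction, $\delta_{j+1}$ has a prenex form with $j+2$ blocks, the first existential and the last first-order.

By padding, some deterministic one-tape machine accepts a $(k-2)$-EXPSPACE-hard language within $t=t_{k-2}$ cells, without visiting the first or last cell. Here the initial configuration is a word $z$ of length $n$, computed from the input in polynomial time, followed by blanks. The sentence $\xi$ guesses a labelling of the positions and a position $r$ with $\delta_{k-2}(0,r)$. It states that $[0,r)$ holds the initial configuration and that the accepting state occurs. It also states that, whenever $\delta_{k-2}(u,u')$, the label of $u'$ follows from the labels around $u$ by the transition rule. This sentence has the same shape as $\delta_{k-1}$.\qed
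\end{proof}

\begin{theorem}[Hardness from bits or tails]\label{thm:densehard}
If $\Gamma$ has a bit probe or a tail probe, then for each $k\ge2$ some sentence of $\HL$ with $k$ blocks, the first universal, is $(k-2)$-EXPSPACE-hard.
\end{theorem}
\begin{proof}
The class is closed under complement, so we may negate sentences freely. Lemma~\ref{lem:yard} gives a hard problem of the form
\begin{equation}\label{eq:game}
Q_1m\ \ Q_1W_1\ \ldots\ \forall W_{k-1}\ \ \exists\bar p.\ \chi .
\end{equation}
Here $W_j$ consists of one row of $m$ bits for each variable of block $j$, and the row of a first-order variable contains exactly one $1$. The formula $\chi$ is quantifier-free. We may assume that it reads the rows only at the positions $\bar p$: to refer to an earlier first-order variable, we add a variable to $\bar p$ and require a $1$ in the corresponding row. An automaton with polynomially many states in $|z|$ can guess $\bar p$ and evaluate $\chi$.

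We view~\eqref{eq:game} as a game between an existential and a universal team. Player $j$ chooses $W_j$, and player~1 also chooses $m$. We add to each $W_j$ an \emph{end row} that marks its last position.

\smallskip\noindent\emph{Bit probe.}
The trace $\pi_j$ stores the rows of some $W_j$ of arbitrary length $m_j\ge1$. Let \emph{Win} be the condition that either
\begin{itemize}
\item all $m_j$ are equal and $\exists\bar p.\,\chi$ holds, or
\item the first player $j$ with $m_j\ne m_1$ is universal.
\end{itemize}
The trace $\pi_k$ claims the position of the mark in each end row. It also claims the bits of all rows at positions $\bar p$, which it takes to be $0$ in the second alternative. Its automaton checks that the claims establish Win. Exactly the true claims are confirmed, so a suitable $\pi_k$ exists iff Win holds. The first player who deviates from the length $m_1$ loses, and no player is forced to deviate. Hence the sentence is equivalent to~\eqref{eq:game}.

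\smallskip\noindent\emph{Tail probe.}
The trace $\pi_j$ stores an infinite concatenation of choices for $W_j$, of arbitrary lengths. The end row of player~1 divides the slots into \emph{rounds}. Let \emph{Win} be the condition that either
\begin{itemize}
\item all end rows agree almost everywhere, and $\exists\bar p.\,\chi$ holds in almost all rounds, or
\item the first player whose end row differs infinitely often from that of player~1 is universal.
\end{itemize}
The trace $\pi_k$ claims the entire content of all rows. Its automaton, which has polynomial size, checks that the claimed rows satisfy Win. Since Win is invariant under finite changes, a suitable $\pi_k$ exists iff the actual rows satisfy Win.

It remains to see that the team that wins~\eqref{eq:game} also wins the repeated game. If player~1 belongs to this team, he uses a winning $m$ in every round. Otherwise the team wins for every $m$. Its members copy the end row of player~1. They follow their winning strategy in each round with which all earlier players are aligned, and play arbitrarily in the other rounds. If some opponent deviates infinitely often from the end row, the team wins. If not, almost all rounds are aligned, and the team wins all aligned rounds. So the sentence is again equivalent to~\eqref{eq:game}.\qed
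\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The upper bounds are Theorems~\ref{thm:finitary}, \ref{thm:sparse}, and~\ref{thm:known}. There are only countably many flat words, so a sparse $\Gamma$ has an equivalence of countably infinite index. The lower bounds for the sparse and dense cases thus follow from Theorems~\ref{thm:probes}, \ref{thm:stamphard}, and~\ref{thm:densehard}.

To decide the case, determine the index of each equivalence by Theorem~\ref{thm:krb}. An uncountable index makes $\Gamma$ dense, and $\Gamma$ is finitary iff all indices are finite. Otherwise, find sets of representatives by enumeration, and apply Theorem~\ref{thm:growth} to their languages $U$. If all are of the first kind, $\Gamma$ is sparse. If one is of the second kind, the proof of Lemma~\ref{lem:countable} gives a bit probe. Then some sentence is EXPSPACE-hard, so $\Gamma$ is not sparse by Theorem~\ref{thm:sparse} and the space hierarchy theorem.\qed
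\end{proof}

\begin{corollary}[Elementary fragments]
Model checking $\HL$, with the sentence as part of the input, has elementary complexity if, and only if, $\Gamma$ is not dense.
\end{corollary}

\subsection{Prophecy Variables}

We recall the game for $\forall^*\exists^*$ sentences~\cite{CFST19,BF22}. A \emph{prophecy} is an $\omega$-regular property of the universal traces. In each round, the $\forall$-player extends his paths by one state and announces which prophecies hold from the current position. The $\exists$-player then extends her paths. She wins if an announcement is false or the body holds. A set of prophecies is \emph{complete} for a sentence if she wins on every system that satisfies the sentence.

\begin{theorem}[Prophecies independent of the system]
Every $\forall^*\exists^*$ sentence of $\HL$ has a finite complete set of prophecies if, and only if, $\Gamma$ is finitary.
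\end{theorem}
\begin{proof}
If $\Gamma$ is finitary, we use prophecies for the types of the universal traces, as in Theorem~\ref{thm:finitary}. The $\exists$-player learns these types in the first round, chooses paths of suitable types, and follows them.

Otherwise $\Gamma$ has a stamp probe or a tail probe. For every $m$, either one gives ultimately periodic encodings $x_1,\ldots,x_m$ and witnesses $\bar y_1,\ldots,\bar y_m$ such that $\theta(x_i,\bar y_j)$ holds iff $i=j$. The $x_i$ share their first letter. Let a system generate the $x_i$ from one initial state, labelled with a fresh proposition $c$. Let it generate each $\bar y_j$ on a single path from a separate initial state without $c$. This system satisfies
\[
\forall\pi.\exists\pi'.\ c_\pi\rightarrow(\neg c_{\pi'}\wedge\theta(\pi,\pi')).
\]
With fewer than $\log_2m$ prophecies, two of the $x_i$ have the same announcements in the first round. The $\exists$-player must select $\bar y_j$ in that round, so she loses against one of them.\qed
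\end{proof}

\section{Synthesis}

For synthesis, the propositions are divided into inputs and outputs. A sentence is \emph{realizable} if it holds on the traces of some finite Moore machine, which produces one trace for every input sequence~\cite{CFST19}.

\begin{theorem}[Realizability]
If $\Gamma$ is finitary, realizability of $\HL$ is decidable. Otherwise it is undecidable, already for the prefix $\forall\forall$.
\end{theorem}
\begin{proof}
For finitary $\Gamma$, a sentence is equivalent to a Boolean combination of statements ``some trace has type $\tau$''. These are monadic second-order properties of the tree that labels input histories with outputs. Their satisfiability is decidable, and a satisfiable property has a regular model~\cite{Rab72}, which is a finite Moore machine.

For the other direction, we use Wang tiles. The tile sets with a doubly periodic tiling and those with no tiling of the plane are recursively inseparable~\cite{GK72}. We construct a sentence that is realizable in the first case and unrealizable in the second. Any $\omega$-regular format of the inputs can be assumed in a local premise, by letting further inputs supply an accepting run. We let the inputs also show the slot boundaries and the plain rows.

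\smallskip\noindent\emph{Stamp probe.}
Call a trace \emph{good} if, for some $i$ and $j$, its inputs carry an encoding and a witness for each of $i$, $i+1$, $j$, and $j+1$, and $\theta$ holds for these four pairs. Good inputs exist for all $(i,j)$. On good traces, $\theta$ applied to an encoding on one trace and a witness on another expresses equality of the two numbers. The sentence states that on good traces the output eventually stays at one tile. It also states that these tiles match for any two good traces with adjacent coordinates.

A realization gives a tiling of the quadrant, and hence of the plane. Conversely, a periodic tiling is realized by counting slots modulo its period.

\smallskip\noindent\emph{Tail probe.}
The inputs carry an end row that divides the slots into rounds. They carry two coordinate rows, each with one mark per round and not in its last slot, and copies of these two rows shifted by one slot. The outputs carry rows that give the four colors of a tile in the slot after each round, and are zero elsewhere. Every row is present both as an encoding and as a witness. A local formula can require this format of the outputs, and $\theta$ expresses that two rows agree almost everywhere.

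The sentence has the following requirement for any two traces $\pi,\pi'$ with well-formed inputs. Suppose that their end rows agree, their second coordinate rows agree, and the shifted first coordinate row of $\pi$ agrees with the first coordinate row of $\pi'$, each almost everywhere. Then the east colors of $\pi$ and the west colors of $\pi'$ agree almost everywhere. There is an analogous requirement for the vertical direction.

A periodic tiling is realized by counting the offsets of the marks in each round modulo its period. Conversely, take a realization and any $m$. For each $i,j<m$, choose an input whose rounds all have length $m+1$, with marks at offsets $i$ and $j$. In a sufficiently late round, the outputs on these $m^2$ inputs tile the $m\times m$ square. By compactness, the plane can be tiled.\qed
\end{proof}

\section{Conclusions}

The cost of quantifier alternation in HyperLTL is determined by what the comparisons observe of a trace. Finitely many bits make alternation free. Finitely many time stamps make each alternation cost one level of the polynomial hierarchy. Anything more makes it cost one exponential. The first boundary also decides whether prophecies can be fixed in advance and whether synthesis is decidable.

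For verification tools, the sparse class identifies timing hyperproperties that can be checked at any alternation depth by reasoning about a few integers, without complementing an automaton. For dense comparisons, the lower bounds show that an efficient general method has to exploit the structure of the system or of the particular sentence.

Our classification concerns fragments that are closed under Boolean operations and renaming. A single sentence with a dense comparison can still be easy. For example, $\forall\pi.\exists\pi'.\,\F\neg(a_\pi\leftrightarrow a_{\pi'})$ only asks whether two traces differ in $a$. We leave open the classification of individual sentences and of fragments in which comparisons cannot be negated.

\end{document}
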